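# Mice with Woodin limits of Woodin cardinals over every set, from a Reinhardt cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlutzenberg proved that a Reinhardt cardinal yields a fully iterable $M_n^\#(X)$ for every $n<\omega$ and every transitive set $X$. We obtain, over every $X$, a fully iterable mouse with a Woodin limit of Woodin cardinals, and we obtain $\mathrm{AD}^{L(\mathbb R)}$ in every generic extension. More generally, every mouse operator that ZFC proves total from a proper class of supercompact cardinals is total in every generic extension. The hypothesis we use follows from a rank Berkeley cardinal and is consistent relative to an extendible cardinal.

## 1. Introduction

We work in ZF unless stated otherwise. "Generic extension" means set-generic extension, and includes the trivial one. "Fully iterable" means iterable for normal trees of all set lengths. Trees on an $X$-premouse are above $X$.

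### Previous results

Schlutzenberg [10] proved that if there is a Reinhardt cardinal, then $M_n^\#(X)$ exists and is fully iterable for every $n<\omega$ and every transitive $X$. Hence Projective Determinacy holds in every generic extension. The case $n=0$ was observed earlier by Goldberg. The proof is a core model induction, and it uses Goldberg's theorem [4] that a Reinhardt cardinal gives a proper class of measurable cardinals. To my knowledge, this is the strongest previous result of its kind.

Much more is known below the critical point. There, a forcing of Woodin [16] produces models of ZFC with many supercompact cardinals (see [3]). This gives strong consistency lower bounds. Our concern, as in [10], is with sets of arbitrary rank, trees of arbitrary length, and forcing of arbitrary size.

### New results

Our hypothesis **(E)** says that some cardinal $\kappa$ has the following two properties.

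- **(E1)** For every $\alpha>\kappa$ there is an elementary $j:V_\alpha\to V_\beta$, for some $\beta$, with critical point $\kappa$.
- **(E2)** $V_\kappa\models$ "there is a proper class of supercompact cardinals".

We do not require $j(\kappa)>\alpha$. A Reinhardt cardinal, or just a rank Berkeley cardinal, implies (E), by Lemma 2.1. In ZFC, every extendible cardinal satisfies (E1) and (E2).

**Theorem A.** *Assume (E). The following hold in every generic extension of $V$.*

1. *For every transitive $X$, $M_\omega^\#(X)$ exists and is fully iterable. Moreover, there is a fully iterable active $X$-premouse with a Woodin limit of Woodin cardinals above $X$.*
2. *$L(\mathbb R)\models\mathrm{AD}$, and further forcing does not change the theory of $L(\mathbb R)$ with real parameters.*

Part 1 is an instance of a transfer theorem with no smallness assumption. Let $\varphi$ be a sentence in the language of relativized premice. A *$\varphi$-candidate over $X$* is an $X$-premouse that is sound, projects to $X$ and satisfies $\varphi$, and has no proper initial segment with these three properties. Let $\mathsf M_\varphi$ be the statement:

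> Over every countable transitive set there is an $(\omega_1+1)$-iterable $\varphi$-candidate.

**Theorem B.** *Suppose that ZFC + "there is a proper class of supercompact cardinals" proves $\mathsf M_\varphi$. Then ZF + (E) proves that in every generic extension, over every transitive set, there is a fully iterable $\varphi$-candidate.*

Thus any further construction of such mice from supercompact cardinals in ZFC transfers automatically. The proof uses no core model theory. It rests on the following theorem, whose terms are defined in Sections 3 and 4.

**Theorem C.** *Assume that $\kappa$ satisfies (E1).*

1. *Every coherent sequence whose length has cofinality at least $\kappa$ has a thread.*
2. *Every condensing $\kappa$-strategy $\Sigma$ for a countable structure extends to a strategy $\Sigma^*$ for trees of all lengths. The strategy $\Sigma^*$ is definable from $\Sigma$, and every countable hull of a tree following $\Sigma^*$ follows $\Sigma$.*

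Several ideas come from earlier work. The use of threads and closed hulls to extend strategies and operators is familiar from core model inductions in ZFC; compare [9, 15]. The use of indexed squares in Section 3 is related to their incompatibility with indecomposable ultrafilters; compare [6]. As in [10], we pass between HOD and $V$ by Vopěnka forcing.

## 2. The hypothesis, and models of choice

A cardinal $\kappa>\omega$ is *inaccessible* if no $V_\alpha$ with $\alpha<\kappa$ maps cofinally into $\kappa$.

Following [16], $\delta$ is *supercompact* if for every $\alpha>\delta$ there are $\beta>\alpha$, a transitive $N$ with ${}^{V_\alpha}N\subseteq N$, and an elementary $j:V_\beta\to N$ with critical point $\delta$ and $j(\delta)>\alpha$.

We call $\kappa$ *extendible* if (E1) holds with the added requirement $j(\kappa)>\alpha$. In that case there is a proper class of inaccessibles. Embeddings between inaccessible ranks then witness that $\kappa$ is supercompact.

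If (E1) holds, then $\kappa$ is inaccessible and the embeddings fix $V_\kappa$ pointwise. The usual lifting $j(\tau_g)=j(\tau)_g$ shows that forcing with a poset in $V_\kappa$ preserves (E1).

We use the following observation twice.

$(*)$ *If $j:V_\alpha\to V_\beta$ has critical point $\kappa$, $\mu=j(\kappa)$, and $\mu+\omega\le\alpha$, then $V_\kappa\prec V_\mu$ and $\kappa$ is extendible in $V_\mu$.*

Indeed, $V_\kappa\prec V_\mu$, and applying $j$ gives $V_\mu\prec V_{j(\mu)}$. For $\kappa<\gamma<\mu$, the map $j\restriction V_\gamma$ witnesses the instance $\gamma$ of extendibility in $V_{j(\mu)}$. So that instance holds in $V_\mu$.

A cardinal $\lambda$ is *rank Berkeley* if for all $\alpha<\lambda\le\beta$ there is an elementary $j:V_\beta\to V_\beta$ with $\alpha<\operatorname{crit}(j)<\lambda$. A Reinhardt cardinal gives a rank Berkeley cardinal [4, §2.2].

**Lemma 2.1.** *A rank Berkeley cardinal implies (E).*

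*Proof.* Some $\kappa<\lambda$ is the critical point of an elementary $j:V_\beta\to V_\beta$ for arbitrarily large limit $\beta$. Restrictions of these maps witness (E1). By $(*)$, $\kappa$ is supercompact in some $V_\mu\succ V_\kappa$. This gives (E2). ∎

**Fact 2.2** (Woodin [16, Theorem 226]; see also [1]). *Suppose $\kappa$ is supercompact. There is a weakly homogeneous poset $\mathbb Q\subseteq V_\kappa$, definable over $V_\kappa$, with the following property. If $G\subseteq\mathbb Q$ is generic, then $\kappa$ remains inaccessible, $V[G]_\kappa\models\mathrm{ZFC}$, and every supercompact cardinal of $V$ below $\kappa$ is supercompact in $V[G]_\kappa$.*

**Lemma 2.3.** *Suppose $\kappa$ witnesses (E). Some ordinal definable, weakly homogeneous poset forces that $\kappa$ is inaccessible and that $V[G]_\kappa$ satisfies ZFC + "there is a proper class of supercompact cardinals".*

*Proof.* Suppose first that $\kappa$ is extendible. Every supercompact cardinal of $V_\kappa$ is supercompact in $V_{j(\kappa)}$ for arbitrarily large $j(\kappa)$, and hence in $V$. Apply Fact 2.2.

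Otherwise, let $\alpha$ witness that $\kappa$ is not extendible. Take $j$ as in (E1) with domain $V_{\alpha+\omega}$. Then $\mu=j(\kappa)\le\alpha$. By $(*)$ and (E2), $\kappa$ is a supercompact limit of supercompacts in $V_\mu$. Apply Fact 2.2 in $V_\mu$. ∎

Write $\mathcal H=\mathrm{HOD}^V$. We need the following form of Vopěnka's theorem.

**Lemma 2.4.** *Let $g$ be $V$-generic for a poset in $\mathcal H$. Let $h$ be $V[g]$-generic for a weakly homogeneous poset that is ordinal definable in $V$, and put $U=V[g][h]$. For a set of ordinals $z\subseteq\nu$ in $U$, let $\mathcal H_z$ consist of the sets hereditarily definable in $(U,\in,V)$ from ordinals, $g$ and $z$.*

*Then $\mathcal H_\emptyset=\mathcal H[g]$. Moreover, $\mathcal H_z$ is a generic extension of $\mathcal H[g]$ by a poset which, in $U$, injects into $\mathcal P(\mathcal P(\nu))$.*

*Proof.* Suppose $\psi$ defines a set of ordinals in $(U,\in,V)$ from ordinals and $g$. By homogeneity, $\psi(\alpha)$ holds iff $(p,1)\Vdash\psi(\check\alpha)$ for some $p\in g$. This relation between $p$ and $\alpha$ is ordinal definable in $V$. Hence $\mathcal H_\emptyset=\mathcal H[g]$.

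The rest is Vopěnka's theorem in $(U,\in,V,g)$; see [10, §2] for its proof in ZF. The poset is a copy of the family of nonempty subsets of $\mathcal P(\nu)$ that are ordinal definable in this structure. ∎

**Corollary 2.5.** *If $z$ is a set of ordinals in any generic extension of $V$, then $\mathcal H[z]$ is a generic extension of $\mathcal H$.*

*Proof.* For extensions by $\mathrm{Col}(\omega,V_\eta)$, use Lemma 2.4 and the intermediate model theorem. Given any poset and any condition in it, such a collapse with $\eta$ large adds a $V$-generic filter containing that condition. So no condition forces a counterexample. ∎

## 3. Threads

Write $\operatorname{acc}(C)$ for the set of limit points of $C$ below $\sup C$. A sequence $\langle C_\alpha:\alpha<\theta\text{ limit}\rangle$ is *coherent* if each $C_\alpha$ is club in $\alpha$, and $C_\beta\cap\alpha=C_\alpha$ whenever $\alpha\in\operatorname{acc}(C_\beta)$. A *thread* is a club $D\subseteq\theta$ such that $D\cap\alpha=C_\alpha$ for all $\alpha\in\operatorname{acc}(D)$. The principle $\square(\theta)$ says that some coherent sequence of length $\theta$ has no thread.

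If $I\subseteq\theta$ is an unbounded set of limit ordinals and $\alpha\in\operatorname{acc}(C_\beta)$ for all $\alpha<\beta$ in $I$, then $\bigcup_{\alpha\in I}C_\alpha$ is a thread.

**Fact 3.1** (Lambie-Hanson and Lücke [5, Theorem 3.4]; ZFC). *Suppose $\kappa<\rho$ are infinite regular cardinals and $\square(\rho)$ holds. Then there are ordinals $i(\alpha)<\kappa$ and clubs $E_{\alpha,i}\subseteq\alpha$, for limit $\alpha<\rho$ and $i(\alpha)\le i<\kappa$, such that:*

1. *$E_{\alpha,i}\subseteq E_{\alpha,i'}$ whenever $i(\alpha)\le i<i'<\kappa$.*
2. *If $\alpha\in\operatorname{acc}(E_{\beta,i})$, then $i(\alpha)\le i$ and $E_{\alpha,i}=E_{\beta,i}\cap\alpha$.*
3. *For all limit $\alpha<\beta<\rho$ there is $i<\kappa$ with $\alpha\in\operatorname{acc}(E_{\beta,i})$.*
4. *No column $i<\kappa$ has a thread. That is, there is no club $D\subseteq\rho$ with $i(\alpha)\le i$ and $D\cap\alpha=E_{\alpha,i}$ for all $\alpha\in\operatorname{acc}(D)$.*

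*Proof of Theorem C(1).* Suppose $\vec C$ is a coherent sequence of length $\theta$ with no thread, and $\rho=\operatorname{cf}(\theta)\ge\kappa$. Fix an increasing, continuous, cofinal $f:\rho\to\theta$. Let $K=\mathrm{HOD}_{\vec C,f}$, which is a model of ZFC.

Working in $K$, for limit $\alpha<\rho$ let $D_\alpha=f^{-1}[C_{f(\alpha)}]$ if this set is unbounded in $\alpha$. Otherwise $\operatorname{cf}^K(\alpha)=\omega$, and we choose $D_\alpha$ cofinal in $\alpha$ of order type $\omega$.

If $\alpha\in\operatorname{acc}(D_\beta)$, then the first clause applies at $\beta$ and $f(\alpha)\in\operatorname{acc}(C_{f(\beta)})$. It follows that $\vec D$ is coherent, and that a thread of $\vec D$ would give a thread of $\vec C$. So $\vec D$ has no thread in $V$.

Take $j$ as in (E1), with domain $V_{\rho+\omega}$.

*Case 1: $\eta=\sup j[\rho]<j(\rho)$.* We use Solovay's argument. Let $D^*=j(\vec D)_\eta$. Since $\rho$ is regular and uncountable, and $j$ is continuous at ordinals of cofinality $\omega$, the set
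$$I=\{\alpha<\rho:j(\alpha)\in\operatorname{acc}(D^*)\}$$
is unbounded in $\rho$. For $\alpha<\beta$ in $I$, the ordinal $j(\alpha)$ is a limit point of $D^*\cap j(\beta)=j(D_\beta)$. Hence $\alpha\in\operatorname{acc}(D_\beta)$. So $\vec D$ has a thread, a contradiction.

*Case 2: $j[\rho]$ is cofinal in $j(\rho)$.* Then $\kappa<\rho$. Apply Fact 3.1 in $K$ to obtain a matrix $\vec E$.

No column of $\vec E$ has a thread even in $V$. Indeed, two threads of one column have unboundedly many common limit points, because $\operatorname{cf}^V(\rho)>\omega$, and so they are equal. A thread would therefore be definable from $\vec E$ and $i$, and would belong to $K$.

By elementarity, no column of $\vec E^*=j(\vec E)$ has a thread. This is true in $V$, since the target of $j$ contains all subsets of $j(\rho)$.

Now consider column $\kappa$ of $\vec E^*$, which exists because $\kappa<j(\kappa)$. Given limit $\alpha<\beta<\rho$, take $i<\kappa$ with $\alpha\in\operatorname{acc}(E_{\beta,i})$. Since $j(i)=i$,
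$$j(\alpha)\in\operatorname{acc}(E^*_{j(\beta),i})\subseteq\operatorname{acc}(E^*_{j(\beta),\kappa}).$$
As $j[\rho]$ is cofinal in $j(\rho)$, the union of the sets $E^*_{j(\beta),\kappa}$ threads column $\kappa$. This is a contradiction. ∎

## 4. Extending strategies without choice

Let $N$ be a countable premouse, or a countable transitive model of a sufficiently large fragment of ZFC. All iteration trees are normal. In the second case they are nice trees based on a fixed $V_\delta^N$. A *$\theta$-strategy* is a winning strategy in the iteration game of length $\theta$.

We regard a tree $\mathcal T$ as including its models and maps. By recursion along $\mathcal T$, an enumeration of $N$ induces wellorders of all the models. So $\mathcal T$ is coded by a set of ordinals, and by a real if its length is countable.

Let $\mathfrak A(\mathcal T)$ be the least level of $L(\operatorname{trcl}\{\mathcal T\})$ satisfying $\mathrm{ZF}^-$, with constants for $\mathcal T$, $N$ and the elements of $N$. A tree $\mathcal R$ on $N$ is a *hull* of $\mathcal T$ if there is an elementary map $\mathfrak A(\mathcal R)\to\mathfrak A(\mathcal T)$. This relation is transitive.

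Every elementary substructure of $\mathfrak A(\mathcal T)$ collapses to $\mathfrak A(\mathcal R)$ for some hull $\mathcal R$. We also obtain a hull by collapsing an elementary substructure of a large $H(\chi)^K$ that contains $\mathcal T$ and an enumeration of $N$. Here $K$ can be any inner model of ZFC containing these objects.

A strategy is *condensing* if every hull of a tree following it also follows it. This is a consequence of the usual notion of hull condensation.

*Proof of Theorem C(2).* Call a tree *good* if all its countable hulls follow $\Sigma$. Trees following $\Sigma$ are good, and hulls of good trees are good. We prove four claims.

**(a)** *Two good trees that agree below a limit ordinal $\alpha$ cannot choose different branches at $\alpha$.*

Otherwise, collapse a countable elementary substructure of some $H(\chi)^K$ containing both trees. This gives two trees following $\Sigma$ that choose different branches through the same tree, which is impossible.

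In particular, a good tree of length less than $\kappa$ follows $\Sigma$: apply (a) at a first deviation from $\Sigma$.

**(b)** *A legal one-step extension of a good tree has a wellfounded last model and is good.*

An illfounded ultrapower would reflect to a countable hull, contradicting that $\Sigma$ is winning. Every countable hull of the extended tree is a one-step extension of a countable hull of the original tree, and so follows $\Sigma$.

**(c)** *A tree of limit length is good if all its proper initial segments are good.*

Each proper initial segment of a hull is a hull of a proper initial segment.

**(d)** *If $\mathcal T$ is good and has limit length $\theta$, then it has a cofinal wellfounded branch $b$ such that $\mathcal T^\frown b$ is good.*

Fix a cofinal map $f:\operatorname{cf}(\theta)\to\theta$. If $\operatorname{cf}(\theta)\ge\kappa$, apply Theorem C(1) to the coherent sequence $\langle[0,\alpha)_{\mathcal T}:\alpha<\theta\text{ limit}\rangle$ and fix a cofinal branch $c$. Otherwise put $c=\emptyset$.

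Let $y$ be a set of ordinals coding $\mathcal T$ and an enumeration of $N$. Put $p=(\Sigma,y,f,c)$, and let $K=\mathrm{HOD}_p$, with $p$ as a single parameter. Then $K$ satisfies ZFC, is closed under $\Sigma$, and contains $\Sigma\restriction K$.

Let $\Theta$ be the least nonzero ordinal that is not a surjective image of $\mathbb R$. Since $\kappa$ is inaccessible, $\Theta<\kappa$. Choose a cardinal $\nu$ with $\Theta\le\nu<\kappa$, and with $\operatorname{cf}(\theta)\le\nu$ if $\operatorname{cf}(\theta)<\kappa$. Inaccessibility also gives $(2^\nu)^K<\kappa$. Let $D\in K$ be the set of trees in $H(\nu^+)^K$ that follow $\Sigma$.

In $K$, take an elementary $\pi:\bar H\to H(\chi)$, with $\chi$ large, such that:

- $\bar H$ is transitive, has size $2^\nu$, and is closed under $\nu$-sequences;
- $\pi$ fixes $D$, $H(\nu^+)$ and every element of $H(\nu^+)$;
- $\mathcal T,y,f,c\in\operatorname{ran}(\pi)$.

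Use bars for preimages. The tree $\bar{\mathcal T}$ is good and has length less than $\kappa$, so it follows $\Sigma$. Let $\bar b=\Sigma(\bar{\mathcal T})\in K$.

We claim that $\bar b\in\bar H$. If $\operatorname{cf}(\theta)<\kappa$, then $\bar f$ shows that $\operatorname{cf}^K(\bar\theta)\le\nu$. So $\bar b$ is generated by a subset of size at most $\nu$ in $K$, and that subset belongs to $\bar H$. If $\operatorname{cf}(\theta)\ge\kappa$, the closure of $\bar H$ gives $\operatorname{cf}^K(\bar\theta)>\omega$. The branches $\bar b,\bar c\in K$ are club in $\bar\theta$, so they meet cofinally. Hence $\bar b=\bar c\in\bar H$.

Since $\Sigma$ is condensing, $\bar H$ satisfies that every hull of $\bar{\mathcal T}^\frown\bar b$ in $H(\nu^+)$ belongs to $D$. Put $b=\pi(\bar b)$. Then $b$ is cofinal and wellfounded, and
$$K\models\text{“every hull of }\mathcal T^\frown b\text{ in }H(\nu^+)\text{ belongs to }D\text{”}.\tag{1}$$

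It remains to handle the countable hulls in $V$, which need not belong to $K$. Let $\mathfrak A=\mathfrak A(\mathcal T^\frown b)$, wellordered by the canonical wellorder of $K$.

Suppose a real $x$ codes a structure on $\omega$ that embeds elementarily into $\mathfrak A$. Its elementary embeddings are the branches of a tree of finite partial maps. So there is a leftmost one, $e_x$. Let
$$Z=\bigcup_x\operatorname{ran}(e_x),$$
where $x$ ranges over all such reals in $V$.

The set $Z$ is definable from $p$ and ordinals, so $Z\in K$. It is a surjective image of $\mathbb R\times\omega$, so its order type is less than $\Theta$. In $K$, enlarge $Z$ to an elementary substructure of $\mathfrak A$ of size at most $\nu$, and let $\mathcal S$ be the resulting hull. By (1), $\mathcal S$ follows $\Sigma$.

The maps $e_x$ show that every countable hull of $\mathcal T^\frown b$ in $V$ is a hull of $\mathcal S$. It therefore follows $\Sigma$. This proves (d).

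Let $\Sigma^*(\mathcal T)$ be the unique $b$ such that $\mathcal T^\frown b$ is good. By (a)–(d), this strategy is as required. ∎

## 5. Extending universally Baire sets

### Codes and universal properties

A *code* is a pair $S=(S^0,S^1)$ of trees on $\omega\times\gamma$, for some ordinal $\gamma$, whose projections are disjoint. Disjointness is absolute. The code is *total* in a model if the two projections cover its reals. It then *defines* the set $p[S^1]$ in that model.

In ZFC, a set $A$ is *universally Baire* (uB) if for every $\nu$ it is defined by a code that remains total after forcing with $\mathrm{Col}(\omega,\nu)$. These codes give $A$ a canonical extension to each generic extension.

Let $(x)_n$ be the $n$th real coded by a real $x$. A *universal property* of a set of reals $A$ is a statement
$$\forall x\ \psi\bigl(x,\{n:(x)_n\in A\}\bigr),$$
where $\psi$ is $\Pi^1_2$ in a real parameter.

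**Lemma 5.1.** *Suppose a code is total in two inner models of ZF. Then the sets it defines there have the same universal properties, for parameters common to both models.*

*Proof.* In either model, failure of the property means that there are $x$ and $s\in2^\omega$ with $\neg\psi(x,s)$ and $(x)_n\in p[S^{s(n)}]$ for all $n$. Use the Shoenfield tree for $\neg\psi$ on an ordinal that is uncountable in both models. Failure then becomes the illfoundedness of a single tree on ordinals belonging to both models. This is absolute. ∎

Let $N$ be a countable transitive model in which $\delta$ is Woodin, and let $\tau\in N$ be a $\mathrm{Col}(\omega,\delta)$-name. An $\omega_1$-strategy $\Sigma$ for $N$ *captures $B$ via $\tau$* if
$$i(\tau)_k=B\cap N'[k]$$
whenever $i:N\to N'$ is the map of a countable tree following $\Sigma$, and $k\subseteq\mathrm{Col}(\omega,i(\delta))$ is $N'$-generic.

We code $\Sigma$ by the set of pairs $(t,n)$ such that $t$ codes a tree $\mathcal T$ following $\Sigma$, with an enumeration of its length, and the $n$th ordinal belongs to $\Sigma(\mathcal T)$. The statement
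$$\text{“}\Sigma\text{ is a condensing }\omega_1\text{-strategy for }N\text{ that captures }B\text{ via }\tau\text{”}\tag{2}$$
is a universal property of the join of $B$ with this set.

To see this, list what (2) requires: independence of the choice of codes, cofinality of the chosen branches, wellfoundedness of the next model, condensation, and the capturing equation. Each requirement quantifies universally over countable objects and asks countably many membership questions about them. Given the answers, it is an implication between $\Pi^1_1$ statements.

In the same way, being a scale on a given set is a universal property of the join of that set with the norm relations.

### Three facts from ZFC

**Fact 5.2** (Feng, Magidor and Woodin [2, §2]; see also [12, §4]). *Suppose that for every $\nu$ there is a $\mathrm{Col}(\omega,\nu)$-name $\dot B$ with the following property. For large $\chi$ and club many countable elementary substructures of $H(\chi)$, with uncollapse map $\pi:\bar H\to H(\chi)$, every $\bar H$-generic $h$ satisfies*
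$$\pi^{-1}(\dot B)_h=B\cap\bar H[h].$$
*Then $B$ is uB.*

**Fact 5.3.** *Suppose there is a proper class of Woodin cardinals, and $B$ is uB.*

1. (Steel [12, §5].) *$B$ has a scale whose sequence of norm relations is coded by a uB set.*
2. (Woodin; see [13, §10] and [14].) *There are $N,\delta,\tau,\Sigma$ satisfying (2) such that $\Sigma$ is coded by a uB set.*

Part 2 is Woodin's theorem on coarse $\Gamma$-Woodin mice, which is usually stated under $\mathrm{AD}^+$ for Suslin, co-Suslin sets. To obtain the form above, use part 1 to find a uB set $D$ such that $B$ is Suslin and co-Suslin in $L(D,\mathbb R)$, and apply the theorem there. By Woodin's theorems on uB sets, $L(D,\mathbb R)$ satisfies $\mathrm{AD}^+$ and all its sets of reals are uB.

**Fact 5.4** (Woodin). *Let $N$ be a countable transitive model in which $\delta$ is Woodin. Let $\nu$ be infinite and $\theta=(2^\nu)^+$. Every $(\theta+1)$-strategy for $N$ yields an iteration $i:N\to N'$ such that $\mathrm{Col}(\omega,\nu)$ forces every real to be $N'$-generic for the extender algebra at $i(\delta)$.*

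This is the genericity iteration of [11, §7], applied to all names at once. At each step one uses a shortest extender inducing an axiom that some condition forces some real to violate. There are only $2^\nu$ pairs consisting of a condition and a nice name for a real. So the usual termination argument works at $\theta$, with an elementary substructure containing all these pairs.

### The extension theorem

From now on, $\kappa$ witnesses (E).

**Lemma 5.5.** *Let $K$ be an extension of $\mathcal H$ by a poset of size less than $\kappa$. Suppose that the following hold in $K$:*

- *$S$ is a code that remains total after forcing with $\mathrm{Col}(\omega,\nu)$, for every $\nu<\kappa$;*
- *$S$ defines the join of a set $B$ and a strategy $\Sigma$ satisfying (2), for some $N,\delta,\tau$.*

*Then $B$ is uB in $K$.*

*Proof.* The lemma asserts that a certain statement is forced over $\mathcal H$. So we may assume that $K=\mathcal H[g]$, where $g$ is $V$-generic for a poset in $V_\kappa\cap\mathcal H$. Then (E1) holds in $V[g]$.

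Let $\nu<\kappa$, and let $h\subseteq\mathrm{Col}(\omega,\nu)$ be $V[g]$-generic. Since $\kappa$ is inaccessible in $V[g][h]$, Lemma 2.4 places every real of $V[g][h]$ in an extension of $K$ by a poset of size less than $\kappa$. Hence $S$ is total in $V[g][h]$. By Lemma 5.1, it determines a condensing $\omega_1$-strategy for $N$ there.

By homogeneity, this strategy restricts to a strategy in $V[g]$ for trees of length at most $\nu$, independently of $h$. These restrictions agree as $\nu$ increases, since larger collapses absorb smaller ones and membership in $p[S^1]$ is absolute. So $V[g]$ has a condensing $\kappa$-strategy that extends $\Sigma$ and is definable from parameters in $K$.

Apply Theorem C(2) in $V[g]$ to obtain $\Sigma^*$. By Lemma 2.4, $K$ is closed under $\Sigma^*$ and contains the restriction of $\Sigma^*$ to any set in $K$.

Now work in $K$, and let $\nu$ be any infinite cardinal. Let $\mathcal T$ follow $\Sigma^*$ and yield $i:N\to N'$ as in Fact 5.4. Let $\dot B$ be a $\mathrm{Col}(\omega,\nu)$-name for the set of reals $y$ such that, after $N'$ is collapsed to be countable, there is an $N'$-generic $k\subseteq\mathrm{Col}(\omega,i(\delta))$ with $y\in i(\tau)_k$.

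Take an elementary $\pi:\bar H\to H(\chi)$, with $\bar H$ countable and transitive and all these objects in the range. The hull $\pi^{-1}(\mathcal T)$ follows $\Sigma$. Write $\bar\imath:N\to\bar N$ for its iteration map. Let $h$ be $\bar H$-generic, and let $y$ be a real of $\bar H[h]$.

The collapse of $\bar\imath(\delta)$ absorbs the extender algebra. So any extension of $\bar H[h]$ collapsing $\bar N$ contains an $\bar N$-generic $k$ with $y\in\bar N[k]$. For every such $k$, capturing gives
$$y\in\bar\imath(\tau)_k\iff y\in B.$$
Thus $\pi^{-1}(\dot B)_h=B\cap\bar H[h]$, and Fact 5.2 applies. ∎

Let $G$ be generic for the poset of Lemma 2.3, and put $W=V[G]_\kappa$.

**Proposition 5.6.** *Suppose $B$ is uB in $W$. Then there is a generic extension $K\subseteq V[G]$ of $\mathcal H$ such that $B\cap K$ belongs to $K$ and is uB in $K$. Every parameter-free universal property of $B$ in $W$ holds of $B\cap K$ in $K$.*

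The gain is that $W$ has height $\kappa$, whereas $K$ contains all the ordinals.

*Proof.* In $W$, take $N,\delta,\tau,\Sigma$ as in Fact 5.3. Let $A$ be the join of $B$ and the set coding $\Sigma$. Choose uB scales on $A$ and on its complement. Let $z$ be a bounded subset of $\kappa$ coding all these objects and an enumeration of $N$.

Fix $\nu<\kappa$. In $W^{\mathrm{Col}(\omega,\nu)}$, the canonical extensions of the two scales are scales on the extensions of $A$ and its complement, by Lemma 5.1. Form their trees, using the rank functions of the norm relations. By homogeneity, these trees belong to $W$ and are uniformly definable there from $z$ and $\nu$.

Take disjoint unions of these trees over $\nu<\kappa$. The result is a code $S$, definable in $V[G]$ from $z$ and $\kappa$. It defines $A$ in $V[G]$ and remains total after forcing with any $\mathrm{Col}(\omega,\nu)$, $\nu<\kappa$.

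Let $K=\mathcal H_z$, as in Lemma 2.4 with $g$ trivial and $h=G$. Then $S\in K$, and $N$ is countable in $K$. Since $W\models\mathrm{ZFC}$, the poset giving $K$ over $\mathcal H$ has size less than $\kappa$.

By absoluteness of wellfoundedness, $S$ defines $A\cap K$ in $K$ and is total in $K^{\mathrm{Col}(\omega,\nu)}$ for every $\nu<\kappa$. Lemma 5.1 transfers universal properties from $V[G]$ to $K$, including (2). Now apply Lemma 5.5. ∎

## 6. Mice and determinacy

We use the following standard consequences of comparison [11]. Let $X$ be countable and transitive.

- There is at most one $(\omega_1+1)$-iterable $\varphi$-candidate over $X$. We call it $M_\varphi(X)$.
- For infinite $\theta$, any two $(\theta^++1)$-strategies for it agree on trees of length less than $\theta^+$.
- It is pointwise definable from parameters in $X\cup\{X\}$, so its theory in those parameters determines it.

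These statements also hold in ZF. The comparisons can be run in an inner model of ZFC that contains the relevant trees and is closed under the two strategies.

**Lemma 6.1.** *Let $Z\models\mathrm{ZFC}$, and suppose $\mathrm{Col}(\omega,\nu)$ forces $\mathsf M_\varphi$ over $Z$ for all sufficiently large $\nu$. Let $Z_1\subseteq Z_2$ be generic extensions of $Z$, and let $X$ be transitive and countable in $Z_1$.*

*Then $M_\varphi(X)$ exists and is fully iterable in both $Z_1$ and $Z_2$. It is the same in both, and its strategy in $Z_2$ extends its strategy in $Z_1$.*

*Proof.* For all large $\nu$ there is a common $\mathrm{Col}(\omega,\nu)$-extension $Z_3$ of $Z$, $Z_1$ and $Z_2$. In $Z_3$, the mouse $M_\varphi(X)$ and its $(\omega_1+1)$-strategy are definable from $X$. By homogeneity, the mouse belongs to $Z_1$ and $Z_2$, and the strategy restricts to a $(\nu^++1)$-strategy in each. Let $\nu$ increase and use uniqueness. ∎

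### Proof of Theorem B

**Step 1: the operator is uB in $W$.** Every generic extension of $W$ has a proper class of supercompact cardinals, and so satisfies $\mathsf M_\varphi$.

Let $\psi(y)$ say that the real $y$ codes a countable transitive $X$ together with one of the following:

- a formula with parameters in $X\cup\{X\}$ that is true in $M_\varphi(X)$;
- a countable tree of limit length following the strategy of $M_\varphi(X)$, and an ordinal on the branch chosen by that strategy.

By Lemma 6.1, $\psi$ is absolute between generic extensions of $W$. Also, its truth depends only on $V_{\omega_3}$. Put $B=\{y:\psi(y)\}^W$.

We show that $B$ is uB in $W$ by Woodin's tree production argument. Fix $\nu$, and let $\dot B$ be a $\mathrm{Col}(\omega,\nu)$-name for $\{y:\psi(y)\}$. Suppose that the set $a$ of countable elementary substructures of $H(\chi)^W$ violating the condition in Fact 5.2 is stationary.

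Force below $a$ with the full stationary tower at a Woodin cardinal $\delta>\chi$; see [7, Chapter 2]. This gives a generic $\Gamma$ and an elementary $j:W\to W^*\subseteq W[\Gamma]$ such that $\delta$ is inaccessible in $W[\Gamma]$,
$$V_\delta^{W^*}=V_\delta^{W[\Gamma]},\qquad\text{and}\qquad j[H(\chi)^W]\in j(a).$$
The transitive collapse of $j[H(\chi)^W]$ is $H(\chi)^W$. So there are a $W$-generic $h\subseteq\mathrm{Col}(\omega,\nu)$ in $W^*$ and a real $y\in W[h]$ such that $W[h]$ and $W^*$ disagree about $\psi(y)$. But both agree with $W[\Gamma]$. This contradiction shows that $B$ is uB.

**Step 2: Lemma 6.1 applies to $\mathcal H$.** Consider the following statement about $B$:

> For every countable transitive $X$, the set $B$ specifies, independently of the choice of codes, the theory of a pointwise definable $\varphi$-candidate over $X$ and an $\omega_1$-strategy for that candidate.

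This is a parameter-free universal property, for the same reasons as (2).

Take $K$ as in Proposition 5.6. By Lemma 5.1, the canonical extension of $B\cap K$ has this property in every generic extension of $K$.

The candidate assigned to a given $X$ is unchanged by further forcing. Collapsing $\omega_1$ and using homogeneity therefore shows that it is $(\omega_1+1)$-iterable. So every generic extension of $K$ satisfies $\mathsf M_\varphi$.

Large collapses absorb the forcing from $\mathcal H$ to $K$. Hence $\mathrm{Col}(\omega,\nu)$ forces $\mathsf M_\varphi$ over $\mathcal H$ for all large $\nu$. This is a statement about $\mathcal H$ alone, and we have no further use for $G$.

**Step 3: arbitrary sets in arbitrary extensions.** Let $U$ be any generic extension of $V$, and let $X\in U$ be transitive. Let $k$ be $U$-generic for $\mathrm{Col}(\omega,X\cup\omega)$, and let $x\in U[k]$ be a real coding $X$.

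For every set of ordinals $y\in U[k]$, the model $\mathcal H[x,y]$ is a generic extension of $\mathcal H$, by Corollary 2.5. These models form a directed family. By Lemma 6.1, they compute the same $M=M_\varphi(X)$, and their full strategies for $M$ cohere.

Every tree on $M$ in $U[k]$ is coded by a set of ordinals, and so belongs to one of these models. The union of their strategies is therefore a full strategy for $M$ in $U[k]$.

By uniqueness, $M$ and this strategy are definable in $U[k]$ from $X$ alone. By homogeneity of the collapse, the theory of $M$ in parameters from $X\cup\{X\}$ belongs to $U$, and hence so does $M$. For the same reason, the strategy restricts to a full strategy in $U$. ∎

If $X$ is already coded by a real $x\in U$, Step 3 shows that $M_\varphi(X)$ is the mouse computed in $\mathcal H[x]$. It is therefore unchanged in further generic extensions, and its strategies cohere.

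### Proof of Theorem A

We use the following existence theorems, relativized to $X$ in the usual way. Their large cardinal hypotheses are much weaker than the one stated.

**Fact 6.2** (ZFC). *Suppose there is a proper class of supercompact cardinals, and let $X$ be countable and transitive.*

1. (Mitchell and Steel; see [11].) *$M_\omega^\#(X)$ exists and is $(\omega_1+1)$-iterable.*
2. (Neeman [8].) *There is an $(\omega_1+1)$-iterable active $X$-premouse with a Woodin limit of Woodin cardinals.*

In each case the least sound such mouse projects to $X$, and is a candidate for the corresponding sentence. So Theorem B gives part 1 of Theorem A.

For part 2, we check that Woodin's $\mathbb R$-genericity iteration [11, §7] can be carried out without choice.

Let $U$ be a generic extension of $V$, let $x\in\mathbb R^U$, and put $M_0=M_\omega^\#(x)$. Let $k:\omega\to\mathbb R^U$ be a $U$-generic surjection. In $U[k]$ we build successive countable genericity iterations $M_n\to M_{n+1}$ and filters $g_n$ such that:

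- the $n$th iteration takes place below the $n$th Woodin cardinal and above the preceding ones;
- $g_n$ is generic over $M_{n+1}[g_0,\dots,g_{n-1}]$ for the collapse of the $n$th Woodin cardinal;
- $k(n)\in M_{n+1}[g_0,\dots,g_n]$.

Each step can be carried out in the ZFC model $\mathcal H[y]$, where $y\in U$ is a real coding $k(n)$ and the earlier steps. So each step is coded by a real of $U$. In $U[k]$ we use $k$ to choose these codes.

The concatenation of the iterations is a normal tree following the strategy of $M_0$ in $U[k]$. It has a unique cofinal branch, and this branch does not drop. So the direct limit $M_\infty$ is an iterate of $M_0$. Moreover,
$$\mathbb R^U=\bigcup_{n<\omega}\bigl(\mathbb R\cap M_\infty[g_0,\dots,g_n]\bigr).$$
Thus $\mathbb R^U$ is the set of reals of a symmetric collapse of $M_\infty$ at the supremum of its Woodin cardinals.

Iterate the top extender of $M_\infty$ out of the universe. Woodin's derived model theorem [12] says that the $L(\mathbb R)$ of a symmetric collapse at a limit of Woodin cardinals satisfies AD. Hence $L(\mathbb R^U)\models\mathrm{AD}$.

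Finally, by homogeneity of the symmetric collapse and elementarity of the iteration maps, $M_\omega^\#(x)$ determines the theory of $x$ in $L(\mathbb R^U)$. This mouse is the same in every generic extension of $U$, so that theory is the same too. ∎

## References

1. J. P. Aguilera, J. Bagaria and P. Lücke, *Large cardinals, structural reflection, and the HOD Conjecture*, arXiv:2411.11568.
2. Q. Feng, M. Magidor and W. H. Woodin, *Universally Baire sets of reals*, in Set Theory of the Continuum, Springer, 1992.
3. G. Goldberg, *Even ordinals and the Kunen inconsistency*, arXiv:2006.01084.
4. G. Goldberg, *Measurable cardinals and choiceless axioms*, arXiv:2106.05916.
5. C. Lambie-Hanson and P. Lücke, *Squares, ascent paths, and chain conditions*, J. Symb. Log. 83 (2018); arXiv:1709.04537.
6. C. Lambie-Hanson, A. Rinot and J. Zhang, *Squares, ultrafilters and forcing axioms*, preprint.
7. P. B. Larson, *The Stationary Tower*, American Mathematical Society, 2004.
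8. I. Neeman, *Inner models in the region of a Woodin limit of Woodin cardinals*, Ann. Pure Appl. Logic 116 (2002).
9. E. Schimmerling, *Coherent sequences and threads*, Adv. Math. 216 (2007).
10. F. Schlutzenberg, *Mice with Woodin cardinals from a Reinhardt*, arXiv:2402.04065.
11. J. R. Steel, *An outline of inner model theory*, in Handbook of Set Theory, Springer, 2010.
12. J. R. Steel, *The derived model theorem*, in Logic Colloquium 2006, Cambridge University Press, 2009.
13. J. R. Steel, *Derived models associated to mice*, in Computational Prospects of Infinity, Part I, World Scientific, 2008.
14. J. R. Steel, *A Comparison Process for Mouse Pairs*, Cambridge University Press, 2022.
15. J. R. Steel, *PFA implies $\mathrm{AD}^{L(\mathbb R)}$*, J. Symb. Log. 70 (2005).
16. W. H. Woodin, *Suitable extender models I*, J. Math. Log. 10 (2010).
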